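\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\def\O{\mathcal O}
\def\N{\mathcal N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\A{\mathbb A}
\def\G{\mathbb G}

\title[Approximation on affine cubic surfaces]{Approximation by integral points on affine smooth cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $F$ be the complement of a smooth plane section in a smooth cubic surface over a number field. Coccia showed that $F(\O_S)$ is not thin once the field and $S$ are large enough. We strengthen this to an approximation theorem. Given $\varepsilon>0$, one can choose the field and $S$ so that, for every prime $v\notin S$, the $S$-integral points outside any thin set reduce onto a proportion at least $1-\varepsilon$ of $F(\F_v)$. If $v$ has degree one, they are $v$-adically dense in the corresponding residue discs. For the surfaces $G(x,y,z)=c$, with $G$ any smooth cubic form, we remove the $\varepsilon$: the $S$-integral points are dense in $F(\O_v)$ for almost all $v$. Away from a fixed curve on these surfaces, we also obtain simultaneous approximation at almost all $r$-tuples of primes, for every $r$.

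\section{Introduction}

We first fix some terminology, for which we refer to \cite{Se} and \cite{C1}. Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. For a prime $v\notin S$ we write $\O_v$ for the completed local ring and $\F_v$ for the residue field. We say that $v$ has \emph{degree one} if $\O_v=\Z_p$. Such primes have density one. If $V$ is a scheme over $\O_S$, the \emph{residue disc} of a point of $V(\F_v)$ is its preimage in $V(\O_v)$.

\begin{definition}
Let $V$ be a variety over $K$. A subset of $V(K)$ is \emph{thin} if it is covered by a proper closed subvariety and finitely many sets $f(Y(K))$, with $Y$ geometrically irreducible and $f\colon Y\to V$ finite and surjective of degree $>1$. A model of $V$ has the \emph{integral Hilbert property} (IHP) if $V(\O_S)$ is not thin.
\end{definition}

Throughout, $\widetilde F\subset\P^3$ is a smooth cubic surface over a number field $k$, $H$ is a smooth plane section, and $F=\widetilde F\setminus H\subset\A^3$. The integral points of $F$ are potentially Zariski dense, by work of Beukers and of Hassett and Tschinkel (see \cite{HT}). Adapting the double fibration method of Corvaja and Zannier \cite{CZ1}, Coccia went further.

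\begin{thm}[\cite{C1}]\label{coccia}
There are a finite extension $K/k$ and a set $S$ such that $F(\O_S)$ is not thin.
\end{thm}

He later extended this to all simply connected complements of anticanonical divisors in del Pezzo surfaces \cite{C2}. Alessandr\`i and Loughran \cite{AL} gave criteria for the IHP over a prescribed ring $\O_S$. Corvaja and Zannier \cite{CZ2} found a simply connected affine cubic surface, with singular curve at infinity, whose $\Z$-points are Zariski dense but thin.

The natural strengthening of the IHP is an approximation property. A positive answer to the following question would imply Theorem \ref{coccia}, by the argument of \cite[Ch.~3]{Se}.

\begin{prob}\label{sa}
Are there $K$ and $S$ such that $F(\O_S)$ is dense in $\prod_{v\notin S}F(\O_v)$?
\end{prob}

The proofs in \cite{C1,C2,AL} do not address this question. They move points along conics by means of units supplied by Dirichlet's theorem, and the residues of these units are not controlled. Surjectivity modulo primes has been studied for cubic surfaces of Markoff type \cite{BGS,Ch,KN}. Those surfaces have a triangle at infinity, and the results rest on an infinite group of automorphisms, which is not available when $H$ is smooth.

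Our first result has the same hypotheses as Theorem \ref{coccia}, and contains it.

\begin{thm}\label{main}
For every $\varepsilon>0$ there are a finite extension $K/k$ and a set $S$ with the following property. For every prime $v\notin S$ there is a subset $R_v\subset F(\F_v)$ with
\[
\#R_v\ \ge\ (1-\varepsilon)\,\#F(\F_v)
\]
such that, for every thin set $\Theta\subset F(K)$:
\begin{enumerate}
\item every point of $R_v$ is the reduction of a point of $F(\O_S)\setminus\Theta$;
\item if $v$ has degree one, $F(\O_S)\setminus\Theta$ is dense in the residue disc of every point of $R_v$.
\end{enumerate}
\end{thm}

Note that $K$ and $S$ do not depend on $v$. Under a torsion hypothesis we can say more. A property holds for \emph{almost all} $r$-tuples of primes if, for some $\delta>0$, it fails for only $O(X^{r-\delta})$ of the $r$-tuples of primes of norm at most $X$.

\begin{thm}\label{torsion}
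Suppose that the points in which the $27$ lines of $\widetilde F$ meet $H$ differ by torsion classes on $H$. Then there are $K$, $S$ and a dense open subscheme $F^\circ\subset F$ such that, for every thin set $\Theta\subset F(K)$:
\begin{enumerate}
\item for almost all primes $v$, the set $F(\O_S)\setminus\Theta$ is dense in $F(\O_v)$;
\item for every $r$ and almost all $(v_1,\dots,v_r)$, its closure in $\prod_iF(\O_{v_i})$ contains $\prod_iF^\circ(\O_{v_i})$.
\end{enumerate}
For {\rm(2)} a weaker hypothesis suffices: writing $\widetilde F$ as the blow-up of six points of a plane cubic with strict transform $H$, one of the six points is torsion when a flex is taken as origin.
\end{thm}

The hypothesis holds for every surface $G(x,y,z)=c$ with $G$ a smooth cubic form and $c\neq0$, since its lines meet $H$ at flexes. In particular it holds for $x^3+y^3+z^3=c$. We do not solve Problem \ref{sa}: we cannot remove $\varepsilon$ for a general surface, nor the exceptional primes and the deleted curve in Theorem \ref{torsion}.

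The proofs use explicit \'etale maps, given by fibrewise multiplication on conic bundles. They are analogues of the maps between torsors under an elliptic fibration used in \cite{BT}, and related \'etale endomorphisms of affine surfaces appear in \cite{DP,Ko}. In the torsion case we start from an affine line, multiply, pass through the cyclic triple cover of the plane (used also in \cite{C1,C2}), and multiply again. Weil's bound and a sieve show that this reaches a prescribed point. That step is modelled on the ``end game'' of Bourgain, Gamburd and Sarnak \cite{BGS}. An arbitrary $F$ is then dominated by surfaces of the torsion type in many independent ways, and a second moment estimate gives Theorem \ref{main}. The last section treats the complement of a plane cubic.

\section{Some results on conic bundles}

We work with finitely many varieties and morphisms over $\overline\Q$ at a time. The phrase \emph{for $K$ and $S$ large} means: for every $K$ containing a certain number field, and every $S$ containing a certain finite set depending on $K$. Thus we may assume that all our objects are defined over $\O_S$, and that smoothness, \'etaleness, open immersions and incidences of lines persist modulo every $v\notin S$. We write $q=\#\F_v$ and $p$ for the characteristic of $\F_v$, and we may assume $p$ large. A bar on a point denotes reduction modulo $v$.

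\begin{definition}
A point of $V(\F_v)$ is \emph{attained} if $V(\O_S)$ meets its residue disc and, in case $v$ has degree one, is dense in it.
\end{definition}

By Hensel's lemma, an \'etale morphism over $\O_S$ sends attained points to attained points.

\subsection{Multiplication maps}
Let $E$ be a smooth curve of genus one and $h\colon E\to\P^1$ a map of degree two, with involution $e\mapsto e^*$. Put $g=h^*\O(1)$. For a line bundle $M$ on $E$, consider the $\P^1$-bundle of lines in $h_*M$. Let $\pi\colon V(M)\to\P^1$ be its open subset of lines spanned by a generator of $h_*M$ as an $h_*\O_E$-module. Then $V(M\otimes g)=V(M)$, and the tensor product gives morphisms
\[
V(M)\times_{\P^1}V(M')\longrightarrow V(M\otimes M').
\]
So $T=V(\O_E)$ is a smooth commutative group scheme over $\P^1$, and $V(M)$ is a $T$-torsor. We also obtain maps $[m]\colon V(M)\to V(M^{\otimes m})$. They are \'etale where $m$ is invertible, and their fibres have at most $m$ points.

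Locally $h_*\O_E=\O[\sqrt\Delta]$. Then $T$ consists of the elements $s=s_0+s_1\sqrt\Delta$ with $ss^*$ invertible, modulo scalars. Away from the four branch points of $h$ it is a torus, which $\chi(s)=s/s^*$ identifies with $\G_m$ after pull-back to $E$. Over a branch point the fibre is $\G_a$.

\begin{lem}\label{local}
Let $v\notin S$ and $\tau\in\P^1(\O_v)$.
\begin{enumerate}
\item If $\bar\tau$ is not a branch point, $T_\tau(\F_v)$ is cyclic of order $q-1$ or $q+1$, according as $\Delta(\bar\tau)$ is a square or not. If moreover $\O_v=\Z_p$, then $T_\tau(\Z_p)\cong T_\tau(\F_p)\times\Z_p$, and the second factor is topologically generated by any of its elements that is nontrivial modulo $p^2$.
\item If $\bar\tau$ is a branch point and $\O_v=\Z_p$, then $T_\tau(\Z_p)\cong\Z_p$ is topologically generated by any element that is nontrivial modulo $p$.
\end{enumerate}
\end{lem}
\begin{proof}
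Part (1) is standard. In (2) the elements are $1+s_1\sqrt\Delta$ with $s_1\in\Z_p$. The logarithm $\sum_{j\ge0}\Delta^js_1^{2j+1}/(2j+1)$ converges on $\Z_p$. Since $p\mid\Delta$ and $p\ge5$, all its coefficients but the first are divisible by $p$. So it is an isometric isomorphism onto $\Z_p$.
\end{proof}

For $P\in E$ put $V_P=V(\O_E(P))$. The bundle $M=\O_E(P)\otimes g$ embeds $E$ as a plane cubic $D$, and $h$ becomes the projection from $P$. A fibre of $h_*M$ is the space of linear forms on a line through $P$. Sending a form to its zero, we identify $V_P$ with the blow-up of $\P^2$ at $P$, minus the strict transform of $D$. Thus
\[
V_P=(\P^2\setminus D)\sqcup\sigma_P .
\]
The exceptional curve $\sigma_P\cong\A^1$ is the section over $\P^1\setminus\{h(P)\}$ given by the canonical section of $\O_E(P)$.

We call $P$ \emph{torsion} if $\O_E(nP)\cong g^{\otimes n/2}$ for some even $n>0$. Equivalently, $P$ is a torsion point of $D$ with a flex as origin. In this case $[n]$ is a morphism
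\[
\nu\colon V_P\to T,\qquad\text{with}\quad \nu(yu)=\nu(y)u^n\quad\text{for }u\in T.
\]

\subsection{Charts of a cubic surface}\label{charts}
Let $L,\sigma$ be skew lines on $\widetilde F$. The planes through $L$ define a conic bundle $\pi_L\colon\widetilde F\to\P^1$ with five singular fibres, and $\sigma$ is a section. Contracting the five components that miss $\sigma$, and then $\sigma$, we obtain $\P^2$. The curve $H$ maps isomorphically onto a plane cubic, and $\pi_L$ becomes the projection from the image of $P=\sigma\cap H$. Hence $F$ minus these five lines is isomorphic to $V_P$, for $E=H$ and $h=\pi_L|_H$. We call this open set the \emph{chart} of $(L,\sigma)$.

Here $g=\O_H(1)(-L\cap H)$, and $\O_H(1)$ is cut out by three coplanar lines. So under the hypothesis of Theorem \ref{torsion} the point $P$ is torsion for every chart.

For a smooth plane cubic $D=\{G=0\}$, let $\widetilde W$ be the cubic surface $w^3=G$ and $\rho\colon\widetilde W\to\P^2$ the projection. We identify $D$ with the section $w=0$ and put $W=\widetilde W\setminus D$. Then $\rho\colon W\to\P^2\setminus D$ is \'etale of degree three. Over the tangent at each flex of $D$ lie three lines through that flex, and these are all $27$ lines. So all charts of $W$ are torsion.

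Finally, every $V_P$ is simply connected. Indeed $\pi_1(\P^2\setminus D)=\Z/3$, and the triple cover $\rho$ ramifies along $\sigma_P$.

\subsection{A counting lemma}

\begin{lem}\label{weil}
Let $C$ be a smooth geometrically irreducible curve over $\F_q$. Let $f_i\colon C\to T_i$ be finitely many morphisms to one-dimensional tori, and let $m_i\mid\#T_i(\F_q)$. Suppose that, for each prime $\ell$, the $f_i$ with $\ell\mid m_i$, viewed in $\overline\F_q(C)^*$, are independent modulo $\ell$-th powers. Then the number of $x\in C(\F_q)$ such that each $f_i(x)$ lies in a prescribed coset of $T_i(\F_q)^{m_i}$ is
\[
\frac{q}{\prod m_i}+O(\sqrt q).
\]
The implied constant depends only on the genus of $C$ and its number of points at infinity.
\end{lem}
\begin{proof}
Put $m=\prod m_i$ and let $\gamma_i$ represent the cosets. The equations $f_i(x)=\gamma_iw_i^{m_i}$, with $w_i\in T_i$, define a tame \'etale cover of $C$ of degree $m$. It is geometrically irreducible by Kummer theory. Its genus and its number of points at infinity are $O(m)$, so by Weil it has $q+O(m\sqrt q)$ rational points. Each $x$ to be counted has exactly $m$ rational preimages, and the other points have none.
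\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The torsion case}
Let $V=V_P$ with $P$ torsion, and let $n,\nu,D,W$ be as above. We regard $\rho$ as a morphism $W\to V$. Fix a flex $O\ne P$ of $D$, and let $L,L',L''$ be the lines of $\widetilde W$ through $O$. Choose a line $\sigma'$ meeting $L''$ but not $L$. Let $V'\subset W$ be the chart of $(L,\sigma')$, and denote the objects attached to it by $\pi',h',g',P',T',\nu'$.

We have $g'=\O_D(2O)$, and $P'$ is a flex other than $O$. So $P'-O$ has order three and we may take $\nu'=[6]$. Choose a coordinate $t$ on the base of $\pi'$ with $h'(P')=\infty$. Then $h'$ is given by the square root of a quartic polynomial $\Delta(t)$, the line $\sigma'$ gives a section $\A^1\to V'$, and
\[
\eta=\nu'\circ\sigma'
\]
is a section of $T'$ over $\A^1$. The fibre $L'+L''$ lies over a zero of $\Delta$, and $L'$ is one of the five lines deleted from $W$ to form $V'$. Choose another deleted line $\Lambda$, not lying over $t=\infty$. It meets $D$ at a flex other than $O$, where $h'$ is unramified. Hence $\Delta(\pi'(\Lambda))\ne0$.

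For $a,b\in\Z$ we define a morphism $\Phi_{a,b}\colon\A^1\to V$ over $\O_S$ by
\[
\Phi_{a,b}(t)=\rho(x)\,\nu(\rho(x))^b,\qquad\text{where}\quad x=\sigma'(t)\,\eta(t)^a.
\]
The groups of $\O_v$-points of the fibres of $T$ and $T'$ are profinite, and their orders involve only primes dividing $q^3-q$. So for $t\in\O_v$ the formula makes sense for $a,b\in\widehat\Z=\prod_\ell\Z_\ell$, and it is continuous in $(a,b,t)$. Since $\Z$ is dense in $\widehat\Z$ and $\O_S$ is dense in $\prod_{v\notin S}\O_v$, we get:
\begin{equation}\label{closure}
\text{for $a,b\in\widehat\Z$ and $t_v\in\O_v$, the point $(\Phi_{a,b}(t_v))_{v\notin S}$ lies in the closure of $V(\O_S)$.}
\end{equation}

For a set $\N$ of prime numbers, the \emph{$\N$-part} of an integer is its largest divisor composed of primes in $\N$. Its \emph{$n$-part} is defined in the same way from the primes dividing $n$. In the next statement, a nonempty $\N$ is needed only for simultaneous approximation.

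\begin{prop}\label{key}
Let $K$ and $S$ be large and $v\notin S$. Let $\N$ be a set of primes, not containing $p$, such that the $\N$-parts of $q-1$ and $q+1$ are at most $q^{1/8}$. Let $y\in V(\O_v)$ and $\tau=\pi(y)$, with $\tau\not\equiv h(P),h(O)\pmod v$. Assume one of the following:
\begin{enumerate}
\item[(A)] $\bar\tau$ is not a branch point of $h$, and the index of $\langle\nu(\bar y)\rangle$ in $T_\tau(\F_v)$ has $n$-part at most $q^{1/8}$;
\item[(B)] $\bar\tau$ is a branch point of $h$, and $v$ has degree one.
\end{enumerate}
Then there are $t\in\O_v$ and $a,b\in\widehat\Z$, with zero components at all $\ell\in\N$, such that $\Phi_{a,b}(t)\equiv y\pmod v$. If $v$ has degree one, we can achieve $\Phi_{a,b}(t)=y$.
\end{prop}

\begin{proof}
\emph{Step 1: an auxiliary curve.} Let $l\subset\P^2_{\O_v}$ be the line through $P$ corresponding to $\tau$, and let $B=\rho^{-1}(\bar l)$, a plane section of $\widetilde W$ over $\F_v$. The line $\bar l$ is transverse to $D$ at $P$ and misses $O$. Hence $B$ is geometrically integral and misses $O$. In case (A) it is smooth of genus one, and in case (B) it has a cusp on $D$. At its smooth points it is transverse to $D$. It has intersection number one with each line of $\widetilde W$, so it meets each line transversally at a smooth point. The map $\pi'|_B$ has degree two.

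For $x\in B$ put
\[
z(x)=x/\sigma'(\pi'(x))\in T',\qquad u(x)=\rho(x)/\bar y\in T_{\bar\tau}.
\]
We want an $x$ such that $z(x)$ is a power of $\eta(\pi'(x))$ and $u(x)$ is a power of $\nu(\rho(x))$.

\smallskip
\emph{Step 2: independence.} Let $k_0=\overline\F_v(B)$ and $k_1=k_0(\sqrt\Delta)$. Put
\[
\alpha=\chi(\eta)\in\overline\F_v(D)\subset k_1,\qquad \zeta=\chi(z)\in k_1,\qquad\text{and in case (A)}\quad\beta=\chi(u)\in k_0 .
\]
We claim that $[k_1:k_0]=2$, and that in $k_1$:
\begin{itemize}
\item $\zeta,\beta$ are independent modulo $\ell$-th powers, for every prime $\ell$;
\item $\alpha,\beta$ are independent modulo $\ell$-th powers, for every odd prime $\ell$.
\end{itemize}
In case (B), $\beta$ is to be omitted from the claim and its proof.

The divisor of $\beta$ is $3(e_1-e_2)$, where $e_1\ne e_2$ are the points of $B\cap D$ other than $P$. As $B$ has genus one, $\beta$ is not an $\ell$-th power in $k_0$ for any $\ell$. The divisor of $\alpha$ on $D$ is $6(P'-P'^*)$, where $*$ now refers to $h'$. Since $2(P'-P'^*)\sim4(P'-O)$ is not principal, $\alpha$ is not an $\ell$-th power in $\overline\F_v(D)$ for odd $\ell$.

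Represent $z$ by $s=s_0+s_1\sqrt\Delta$ with $s_0,s_1\in k_0$. At a smooth point of $B$ with $t\neq\infty$, scale $s$ so that $s_0,s_1$ are regular and do not both vanish. The curve $ss^*=0$ in the $\P^1$-bundle containing $V'$ is its boundary, whose pull-back to $\widetilde W$ is $D$ plus the five deleted lines. So the order of $ss^*$ at our point is the local intersection number of $B$ with this divisor. This gives the following orders, where the last row is needed only at the first two points.
\[
\begin{array}{c|ccc}
 & B\cap L'' & B\cap L' & B\cap\Lambda\\ \hline
\Delta & 1&1&0\\
ss^* & 0&1&1\text{ or }2\\
\beta&0&0&
\end{array}
\]
Scaling $s$ changes $ss^*$ by a square. As $\beta$ is not a square, the first two columns show that $\Delta,ss^*,\beta$ are independent modulo squares in $k_0$. Since $\zeta=ss^*/(s^*)^2$, this proves $[k_1:k_0]=2$ and the claim for $\ell=2$.

Let $\ell$ be odd. The point $B\cap\Lambda$ splits in $k_1$, and at a point above it exactly one of $s,s^*$ vanishes. So $\zeta$ has order $\pm1$ or $\pm2$ there and is not an $\ell$-th power. Neither are $\alpha$ and $\beta$, because $k_1$ is quadratic over both $\overline\F_v(D)$ and $k_0$. The involution of $k_1/k_0$ inverts $\alpha$ and $\zeta$ and fixes $\beta$. So in each pair the two classes are nonzero and lie in different eigenspaces of $k_1^*/k_1^{*\ell}$. The claim follows.

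\smallskip
\emph{Step 3: the sieve.} The form $d\alpha/\alpha$ on $D$ has two simple poles, hence two zeros. Let $B^\circ$ be obtained from $B\cap V'$ by deleting:
\begin{itemize}
\item the ramification points of $\pi'|_B$;
\item the points over $\infty$, over the zeros of $\Delta$, and over the images of the zeros of $d\alpha/\alpha$;
\item in case (B), the at most three points with $\nu(\rho(x))=1$.
\end{itemize}
The number of points of $B\setminus B^\circ$ is absolutely bounded.

Let $N'$ be the one of $q\pm1$ that is $2$ modulo $4$. Take $c\in\F_v^*$, a square if $N'=q-1$ and a non-square otherwise. Let $C\to B^\circ$ be the double cover $c\delta^2=\Delta$. It is geometrically irreducible, with geometric function field $k_1$. Over $C$, the substitution $\sqrt\Delta=\delta\sqrt c$ identifies $T'$ with a constant torus, whose group $A'$ of rational points has order $N'$. Thus $\eta$ and $z$ become morphisms from $C$ to this torus.

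Let $d'$ be the $(\N\cup\{2\})$-part of $N'$. In case (A) put $A=T_\tau(\F_v)$ and $N=\#A$, and let $d$ be the least common multiple of the $\N$-part of $N$ and the $n$-part of $[A:\langle\nu(\bar y)\rangle]$. In case (B) put $d=N=1$. In both cases $dd'\le2q^{3/8}$. We look for a point of $C(\F_v)$ at which
\begin{enumerate}
\item[(i)] $z\in A'^{\,d'}$;
\item[(ii)] $\eta\notin A'^{\,\ell}$ for every odd prime $\ell\mid N'$ with $\ell\notin\N$;
\end{enumerate}
and, in case (A),
\begin{enumerate}
\item[(iii)] $u\in A^d$;
\item[(iv)] $\nu(\bar y)u^n\notin A^\ell$ for every prime $\ell\mid N$ with $\ell\notin\N$ and $\ell\nmid n$.
\end{enumerate}
Apply inclusion--exclusion to (ii) and (iv). Each term is indexed by a squarefree product $m'$ of primes from (ii) and a squarefree product $m$ of primes from (iv). It prescribes one coset each for $\eta,z,u$, with exponents $m',d',dm$. As $m'$ is odd and prime to $d'$, Step 2 allows us to apply Lemma \ref{weil}. The number of points sought is therefore
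\[
\frac q{dd'}\prod_{\ell\text{ in (ii)}}\Bigl(1-\frac1\ell\Bigr)\prod_{\ell\text{ in (iv)}}\Bigl(1-\frac1\ell\Bigr)+O\bigl(2^{\omega(N)+\omega(N')}\sqrt q\bigr),
\]
where $\omega$ counts prime factors. The main term is at least $q^{5/8-o(1)}$ and the error is at most $q^{1/2+o(1)}$. So such a point exists once $q$ is large. Let $\bar x\in B^\circ(\F_v)$ be its image.

By (i) and (ii), $z(\bar x)=\eta(\pi'(\bar x))^a$ for some $a\in\widehat\Z$ vanishing at $\N$. In case (A) we compare $u=u(\bar x)$ with $\nu(\rho(\bar x))=\nu(\bar y)u^n$ in each $\ell$-primary component $A_\ell$ of $A$.
\begin{itemize}
\item If $\ell\in\N$, the component of $u$ is trivial.
\item If $\ell\notin\N$ and $\ell\mid n$, the component of $u$ lies in $A_\ell^d$. This cyclic $\ell$-group is generated by the component of $\nu(\bar y)$, hence also by that of $\nu(\bar y)u^n$.
\item For the other $\ell$, the component of $\nu(\bar y)u^n$ generates $A_\ell$, by (iv).
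\end{itemize}
Hence $u^{-1}=\nu(\rho(\bar x))^b$ for some $b\in\widehat\Z$ vanishing at $\N$. Any lift $t$ of $\pi'(\bar x)$ then satisfies $\Phi_{a,b}(t)\equiv y$. This finishes the proof unless $v$ has degree one.

\smallskip
\emph{Step 4: lifting.} Let $\O_v=\Z_p$. The curve $\rho^{-1}(l)\cap W$ is smooth over $\Z_p$, and the residue disc of $\bar x$ on it consists of $p$ classes modulo $p^2$. The maps $\pi'$ and $\nu\circ\rho$ from this curve to $\A^1$ and to $T_\tau$ are \'etale at $\bar x$, so they are injective on these classes. Since $d\alpha/\alpha$ does not vanish over $\pi'(\bar x)$, the congruence $\eta(\pi'(x))^{N'}\equiv1\pmod{p^2}$ holds on at most one class. In case (A), the same is true of $\nu(\rho(x))^N\equiv1\pmod{p^2}$.

Choose a lift $x$ of $\bar x$ outside these classes and put $t=\pi'(x)$. By Lemma \ref{local}, the pro-$p$ components of $\eta(t)$ and $\nu(\rho(x))$ generate the pro-$p$ parts of $T'_t(\Z_p)$ and $T_\tau(\Z_p)$. In case (B) the latter is the whole group. So we can choose the $p$-components of $a$ and $b$ such that $x=\sigma'(t)\eta(t)^a$ and $y=\rho(x)\nu(\rho(x))^b$.
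\end{proof}

\begin{cor}\label{most}
If $P$ is torsion and $K,S$ are large, then for every $v\notin S$ all but $O(q^{19/10})$ points of $V_P(\F_v)$ are attained.
\end{cor}
\begin{proof}
Apply Proposition \ref{key}(A) with $\N=\emptyset$, and \eqref{closure}. We discard at most six fibres. In any other fibre, a point that fails (A) has $\nu(\bar y)\in A^d$ for some divisor $d>q^{1/8}$ of $\#A$. There are $q^{o(1)}$ divisors and $\nu$ is at most $n$-to-one. So each fibre contains $O(q^{9/10})$ such points.
\end{proof}

\subsection{The general case}
Now let $P\in E$ be arbitrary, let $V=V_P$, and fix a prime $m\ge5$. There are $m^2$ points $Q\in E$ with
\[
\O_E(mQ)\cong\O_E(P)\otimes g^{\otimes(m-1)/2}.
\]
For each of them, let $D_Q$ be the plane cubic attached to $V_Q$, and let $W_Q$ be the cyclic triple cover of its complement. Although $Q$ need not be torsion, the charts of $W_Q$ are. The composite
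\[
f_Q\colon W_Q\longrightarrow\P^2\setminus D_Q\subset V_Q\xrightarrow{\ [m]\ }V
\]
is \'etale, and its fibres have at most $3m$ points.

\begin{lem}\label{disjoint}
If $Q\ne Q'$, the surface $W_Q\times_VW_{Q'}$ is geometrically irreducible.
\end{lem}
\begin{proof}
All the maps are \'etale, so it suffices to argue at the generic point of $V$. The function field of $V\times_{\P^1}E$ is $\overline\Q(E)(z)$, where $z=\chi(y/\sigma_P)$ for $y\in V$. Over this field, $V_Q$ is obtained by extracting an $m$-th root of $z/\gamma_Q$, where $\gamma_Q=\chi([m]\sigma_Q/\sigma_P)$ is a function on $E$ with divisor $m(Q-Q^*)-(P-P^*)$.

The divisor of $\gamma_Q/\gamma_{Q'}$ is $m$ times a divisor of class $2(Q-Q')$, and this class has order $m$. So $\gamma_Q/\gamma_{Q'}$ is not an $m$-th power. It follows that $z/\gamma_Q$ and $z/\gamma_{Q'}$ are independent modulo $m$-th powers, and hence that $Y=V_Q\times_VV_{Q'}$ is irreducible.

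Birationally, $W_Q$ is obtained from $V_Q$ by extracting the cube root of a function whose divisor is $\sigma_Q$ modulo $3$, and likewise for $Q'$. The pull-backs of $\sigma_Q$ and $\sigma_{Q'}$ to $Y$ are nonempty and reduced. They have no common component, since they lie over the distinct curves $z=\gamma_Q$ and $z=\gamma_{Q'}$ of $V$. So the two functions are independent modulo cubes on $Y$.
\end{proof}

\begin{prop}\label{general}
Let $\varepsilon>0$. For $K,S$ large and every $v\notin S$, at least $(1-\varepsilon)q^2$ points of $V_P(\F_v)$ are attained.
\end{prop}
\begin{proof}
Take $m>6/\varepsilon$. For $y\in V(\F_v)$, let $r_Q(y)$ be the number of its preimages in $W_Q(\F_v)$, and put $r=\sum_Qr_Q$. The Lang--Weil estimates and Lemma \ref{disjoint} give
\[
\sum_yr_Q(y)=q^2+O(q^{3/2}),\qquad \sum_yr_Q(y)r_{Q'}(y)=q^2+O(q^{3/2})\quad(Q\ne Q').
\]
Moreover $r_Q^2\le3m\,r_Q$. By the Cauchy--Schwarz inequality,
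\[
\#\{y:r(y)>0\}\ \ge\ \frac{\bigl(\sum_y r(y)\bigr)^2}{\sum_y r(y)^2}\ \ge\ \frac{m^4}{m^4+3m^3}\,q^2-O(q^{3/2})\ \ge\ \Bigl(1-\frac\varepsilon2\Bigr)q^2-O(q^{3/2}).
\]
Corollary \ref{most}, applied to a chart of $W_Q$, shows that all but $O(q^{19/10})$ points of $W_Q(\F_v)$ are attained. Since the $f_Q$ are \'etale, all but $O(q^{19/10})$ of the points with $r(y)>0$ are attained. It remains to add to $S$ the primes of small norm.
\end{proof}

\subsection{Avoiding thin sets}
We need a form of Theorem \ref{coccia} with a congruence condition. The proof is the double fibration argument of \cite{CZ1,C1}, and we include it for completeness. Let $\lambda=\pi_{L_1}$ for a line $L_1\subset\widetilde F$. Call a conic of $\widetilde F$ \emph{regular} if it is smooth and transverse to $H$. At most nine fibres of $\lambda$ are not regular.

\begin{prop}\label{thin}
Let $K$ and $S$ be large. Let $x_0\in F(\O_S)$ lie on a regular fibre of $\lambda$, and let $N\ge1$. Then $I=\{x\in F(\O_S):x\equiv x_0\bmod N\}$ is not thin.
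\end{prop}
\begin{proof}
We may assume that the lines are defined over $K$, that $K$ has a complex place, and that $\#S\ge2$. We use two facts on a regular conic $C$ over $K$.

(a) \emph{The curve $C\setminus H$ is a torsor under a torus, and this torus has a $K$-point $\gamma$ of infinite order preserving $I\cap C$.} Indeed, Dirichlet's theorem gives a point of infinite order that acts on the plane of $C$ by an affine transformation whose eigenvalues are $S$-units. A suitable power preserves the $S$-integral points of that plane and their classes modulo $N$.

(b) \emph{If $C'\to C$ is a smooth geometrically irreducible cover, ramified over a point of $C\setminus H$, then only finitely many points of $I\cap C$ lift to $C'(K)$.} This follows from Siegel's theorem, since by the Hurwitz formula $C'$ has positive genus or at least three points over $H$.

Let $\mu=\pi_{L_2}$, where $L_2$ meets $L_1$, and let $L_3$ be the third line in their plane. Fibres of $\lambda$ and $\mu$ have intersection number two, and $L_3$ is the only curve contracted by both maps. The surface $F\setminus L_3$ contains a chart, so it is simply connected.

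Suppose that $I$ is thin. Then
\begin{equation}\label{cover}
I\subset Z\cup\lambda^{-1}(\Theta_1)\cup\mu^{-1}(\Theta_2)\cup\bigcup_if_i(Y_i(K)),
\end{equation}
where $Z$ is a curve, $\Theta_1,\Theta_2\subset\P^1(K)$ are thin, and the $f_i\colon Y_i\to\widetilde F$ are finite normal geometrically irreducible covers of degree $>1$. We may assume that the general fibres of $\lambda f_i$ and $\mu f_i$ are smooth and geometrically irreducible, since otherwise Stein factorization lets us absorb $f_i$ into $\Theta_1$ or $\Theta_2$. Call $f_i$ \emph{$\lambda$-ramified} if it has a branch curve other than $H$ on which $\lambda$ is non-constant, and similarly for $\mu$. By purity and simple connectedness, each $f_i$ is $\lambda$-ramified or $\mu$-ramified.

Let $C$ be a general fibre of $\mu$, meaning that finitely many fibres are excluded. We claim that only finitely many points of $I\cap C$ lie on $Z$, lift to a $\mu$-ramified cover, or lie in $\lambda^{-1}(\Theta_1)$. The first case is clear and the second follows from (b). For the third, let $\phi\colon\Gamma\to\P^1$ be one of the covers defining $\Theta_1$. The curve $C$ meets the fibres of $\lambda$ over the branch points of $\phi$ transversally and away from $H$. So $\lambda|_C$ and $\phi$ have disjoint branch loci, and (b) applies to $C\times_{\P^1}\Gamma$. The claim also holds with $\lambda$ and $\mu$ exchanged.

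By (a) applied at $x_0$, some general fibre of $\mu$ meets $I$. By (a) again, it does so in infinitely many points. By the claim, one of these points $x$ lies on a general fibre $C$ of $\lambda$, satisfies $\lambda(x)\notin\Theta_1$, and lifts to no $\mu$-ramified cover. Take $\gamma$ as in (a) for $C$, and let $d$ be a common multiple of the degrees of the $f_i$.

If $f_i$ is not $\lambda$-ramified, then $x$ does not lift to it, and it is \'etale over $C\setminus H$. Take $x$ as the origin of the torus $C\setminus H$. The pull-back of $f_i$ along the $d$-th power map is geometrically trivial, hence constant. So none of the points $x\gamma^{dj}\in I$ lifts to $Y_i(K)$. All but finitely many of these points also avoid the other sets in \eqref{cover}, by the claim. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{general}, with $\varepsilon/2$, to a chart of $F$. Let $R_v$ be the set of attained points of $F(\F_v)$ that lie on a regular fibre of $\lambda$ modulo $v$. The other fibres contain $O(q)$ points, and $\#F(\F_v)=q^2+O(q)$. So $\#R_v\ge(1-\varepsilon)\#F(\F_v)$ when $S$ is large. Let $x_0\in F(\O_S)$ reduce into $R_v$. Proposition \ref{thin}, with $N$ a power of $p$, shows that $x_0$ is a $v$-adic limit of points of $F(\O_S)\setminus\Theta$. Both assertions follow.
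\end{proof}

\section{Proof of Theorem \ref{torsion}}

The points on regular fibres of $\lambda$ form a dense open subset of each $F(\O_v)$. By Proposition \ref{thin}, it is therefore enough to treat $\Theta=\emptyset$. Fix an even $n$ that serves for all the torsion charts of $F$.

Let $v_1,\dots,v_r\notin S$ have degree one and norms $p_1,\dots,p_r$, and put
\[
M_i=n\prod_{j\ne i}(p_j^3-p_j).
\]
Call the tuple \emph{generic} if, for each $i$, none of $p_i-1$, $p_i$, $p_i+1$ has a divisor larger than $p_i^{1/8}$ composed of primes dividing $M_i$.

\begin{lem}
Almost all $r$-tuples of primes are generic.
\end{lem}
\begin{proof}
Among the tuples of primes of norm at most $X$, we discard the $O(X^{r-1/2})$ that contain a prime in $S$, or of degree $>1$, or of norm at most $X^{1/2}$. Fix $i$ and the $p_j$ with $j\ne i$, so that $M_i\le nX^{3r}$. For any $\kappa>0$, the number of integers $d\le X+1$ composed of primes dividing $M_i$ is at most
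\[
(X+1)^\kappa\prod_{\ell\mid M_i}(1-\ell^{-\kappa})^{-1}\ll_\kappa(XM_i)^\kappa .
\]
Each such $d>X^{1/16}$ excludes $O(X^{15/16})$ values of $p_i$. Hence only $O(X^{r-1/17})$ tuples are not generic.
\end{proof}

We first prove (2). Take a torsion chart $V=V_P$ and a flex $O\neq P$ of its plane model, and let $F^\circ$ be $V$ minus the fibres over $h(P)$ and $h(O)$. Let $(v_1,\dots,v_r)$ be generic and $y_i\in F^\circ(\O_{v_i})$. Let $\N_i$ be the set of primes dividing $\prod_{j\neq i}(p_j^3-p_j)$. By genericity, Proposition \ref{key} applies to $v_i$, $\N_i$ and $y_i$. It gives $y_i=\Phi_{a_i,b_i}(t_i)$ with $a_i,b_i$ vanishing at $\N_i$.

Put $a=\sum a_i$ and $b=\sum b_i$. For $j\ne i$, the exponents $a_j,b_j$ vanish at all primes dividing $p_i^3-p_i$, so they have no effect at $v_i$. Therefore $\Phi_{a,b}(t_i)=y_i$ for all $i$, and (2) follows from \eqref{closure}. We have used only one torsion chart, which proves the last assertion of the theorem.

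Now we prove (1). Let $v$ be generic (with $r=1$) and $\bar y\in F(\F_v)$. We claim that there is a chart $V_P$ containing $\bar y$ with $\pi(\bar y)\ne h(P)$. We work modulo $v$, and use that at most three lines of a smooth cubic surface pass through any point.

Choose a line $L$ not contained in the tangent plane at $\bar y$. Then $\bar y$ is a smooth point of its fibre under $\pi_L$. If the fibre is smooth, $\bar y$ lies in the chart of $(L,\sigma)$ for all sixteen lines $\sigma$ skew to $L$. Otherwise this holds for the eight of them that meet the component containing $\bar y$. The fibre has at most two points on $H$, and at most six lines pass through these points. Any of the remaining lines $\sigma$ proves the claim.

The plane model of this chart has at least eight flexes other than $P$, and $h$ has degree two. So we may choose the flex $O$ with $h(O)\ne\pi(\bar y)$. By Proposition \ref{key} with $\N=\emptyset$, and \eqref{closure}, the point $\bar y$ is attained. Only finitely many charts and flexes occur, so one choice of $K$ and $S$ serves for all $v$ and $\bar y$. \qed

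\section{The complement of a smooth plane cubic}

Let $D=\{G=0\}$ be a smooth plane cubic and $U=\P^2\setminus D$. Beukers \cite{Be} proved that the integral points of $U$ are potentially Zariski dense, and Coccia \cite{C1} proved the weak form of the IHP for them. The \'etale cover $\rho$ obstructs approximation on $U$. For a set of primes of positive density, it is the only obstruction to approximation at that prime. Let $U_v^{\rm cube}\subset U(\O_v)$ be the set of points at which $G$, evaluated at primitive coordinates, is a cube in $\O_v$.

\begin{cor}
For $K,S$ large and almost all $v$, the closure of $U(\O_S)$ in $U(\O_v)$ contains $U_v^{\rm cube}$. It equals $U_v^{\rm cube}$ if in addition every $S$-unit is a cube in $\O_v$, which holds for a set of primes of positive density.
\end{cor}
\begin{proof}
We have $U_v^{\rm cube}=\rho(W(\O_v))$, so the first assertion follows from Theorem \ref{torsion}(1) for $W$. We may assume that $\O_S$ is principal. Then every point of $U(\O_S)$ has coprime coordinates, at which $G$ takes a value in $\O_S^*$. As $U_v^{\rm cube}$ is closed, this gives the reverse inclusion when all $S$-units are cubes in $\O_v$. That happens whenever $v$ splits completely in the finite extension of $K$ generated by the cube roots of the $S$-units.
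\end{proof}

Finally, a surface obtained by blowing up any positive number of distinct points of $D$, and removing the strict transform of $D$, contains some $V_P$ as a dense open subset. Proposition \ref{general} therefore gives Theorem \ref{main}, with $\Theta=\emptyset$, for all these surfaces. They include the complements of smooth anticanonical curves in all del Pezzo surfaces other than the forms of $\P^2$ and $\P^1\times\P^1$.

\begin{thebibliography}{99}
\bibitem{AL} J. Alessandr\`i, D. Loughran, \emph{Fermat near misses and the integral Hilbert property}, arXiv:2511.17456.
\bibitem{Be} F. Beukers, \emph{Ternary form equations}, J. Number Theory 54 (1995).
\bibitem{BT} F. Bogomolov, Yu. Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. 4 (2000).
\bibitem{BGS} J. Bourgain, A. Gamburd, P. Sarnak, \emph{Markoff triples and strong approximation}, C. R. Math. Acad. Sci. Paris 354 (2016).
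\bibitem{Ch} W. Y. Chen, \emph{Nonabelian level structures, Nielsen equivalence, and Markoff triples}, Ann. of Math. 199 (2024).
\bibitem{C1} S. Coccia, \emph{The Hilbert Property for integral points of affine smooth cubic surfaces}, J. Number Theory 200 (2019); arXiv:1807.03349.
\bibitem{C2} S. Coccia, \emph{An Hilbert Irreducibility Theorem for integral points of del Pezzo surfaces}, arXiv:2303.00099.
\bibitem{CZ1} P. Corvaja, U. Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. 286 (2017).
\bibitem{CZ2} P. Corvaja, U. Zannier, \emph{Rational and integral values of rational functions at rational points}, with an appendix by D. Masser, arXiv:2608.28255.
\bibitem{DP} A. Dubouloz, K. Palka, \emph{The Jacobian Conjecture fails for pseudo-planes}, arXiv:1701.01425.
\bibitem{HT} B. Hassett, Yu. Tschinkel, \emph{Density of integral points on algebraic varieties}, in: Rational points on algebraic varieties, Progr. Math. 199, Birkh\"auser, 2001.
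\bibitem{KN} N. Kingsbury-Neuschotz, \emph{Strong approximation for the relative character variety of the four-times punctured sphere}, arXiv:2603.04096.
\bibitem{Ko} J. Koll\'ar, \emph{Pell surfaces}, arXiv:1906.08818.
\bibitem{Se} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.
\end{thebibliography}

\end{document}
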